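\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A two-variable refinement of the\\[5pt] Andrews-G\"ollnitz-Gordon theorem for overpartitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.} In 2016, He, Ji, Wang and Zhao obtained an overpartition analogue of the Andrews-G\"ollnitz-Gordon theorem, with modulus $4k-2$. In 2017, He, Wang and Zhao found a companion with modulus $4k-4$. We show that both theorems are the case $z=1$ of an identity with a free variable $z$, which enters the triple product itself. The exponent of $z$ is a signed count of the odd parts, in which the sign changes at every overlined part. Other values of $z$ give identities for partitions into parts $\equiv 0,\pm R\pmod d$ and $\not\equiv0,\pm R\pmod{dM}$. We also express the joint distribution of the new statistic and the number of parts as a multisum involving Rogers-Szeg\H{o} polynomials. The proof encodes an overpartition by signed frequencies and groups these into strings by a bracketing rule.

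\section{Introduction}

We show in this paper that the Andrews-G\"ollnitz-Gordon theorem for overpartitions remains true when a second statistic is fixed on both sides. The classical theorem, proved by Andrews \cite{Andrews-1967} in 1967, is the following. We write $f_t$ for the multiplicity of the part $t$.

\begin{thm}[Andrews-G\"ollnitz-Gordon]\label{AGG}
Let $k\geq i\geq1$. The partitions of $n$ with distinct odd parts, with $f_1+f_2\leq i-1$, and with $f_{2t}+f_{2t+1}+f_{2t+2}\leq k-1$ for all $t\geq1$, are equinumerous with the partitions of $n$ that have no part congruent to $2$ modulo $4$ or to $0,\pm(2i-1)$ modulo $4k$.
\end{thm}

As usual, $(a;q)_n=\prod_{l=0}^{n-1}(1-aq^l)$ for $0\leq n\leq\infty$, and $(a_1,\ldots,a_m;q)_\infty$ is the product of the $(a_l;q)_\infty$. We shall need the case $i=1$ of the next identity, which is due to Andrews \cite{Andrews-1974} for $j=1$ and to Bressoud \cite{Bressoud-1980} for $j=0$.

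\begin{thm}[Andrews, Bressoud]\label{AB}
For $j\in\{0,1\}$, $k\geq2$ and $k+j>i\geq1$,
\begin{align*}
&\sum_{N_1\geq\cdots\geq N_{k-1}\geq0}\frac{q^{N_1^2+\cdots+N_{k-1}^2+N_i+\cdots+N_{k-1}}}
{(q;q)_{N_1-N_2}\cdots(q;q)_{N_{k-2}-N_{k-1}}(q^{2-j};q^{2-j})_{N_{k-1}}}\\
&\qquad=\frac{(q^i,q^{2k+j-i},q^{2k+j};q^{2k+j})_\infty}{(q;q)_\infty}.
\end{align*}
\end{thm}

In an overpartition $\lambda$, at most one part of each size carries an overline. Let $f_t$ and $f_{\overline t}$ count the non-overlined and the overlined parts of size $t$, with $f_0=f_{\overline0}=0$. Let $|\lambda|$ be the sum and $\ell(\lambda)$ the number of the parts, and let $V(t)$ be the number of overlined parts of size at most $t$. Throughout the paper,
\[j\in\{0,1\},\qquad M=2k-2+j.\]

\begin{defi}\label{defO}
For $k\geq i\geq1$, let $\mathbb{O}^j_{k,i}$ be the set of overpartitions such that, for all $t\geq0$,
\begin{itemize}
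\item[{\rm(1)}] $f_{\overline1}+f_2\leq i-1${\rm;}
\item[{\rm(2)}] $f_{\overline{2t}}+f_{2t}+f_{\overline{2t+1}}+f_{2t+2}\leq k-1${\rm;}
\item[{\rm(3)}] $f_{2t+2}\leq k-2$ whenever $f_{2t+1}\geq1${\rm;}
\item[{\rm(4)}] equality in {\rm(2)} implies
\[t(f_{\overline{2t}}+f_{2t}+f_{\overline{2t+1}})+(t+1)f_{2t+2}\equiv V(2t+1)+i-1\pmod{2-j};\]
\item[{\rm(5)}] $f_{2t+1}\geq1$ and $f_{2t+2}=k-2$ together imply
\[t+(t+1)f_{2t+2}\equiv V(2t+1)+i-1\pmod{2-j}.\]
\end{itemize}
\end{defi}

Conditions (4) and (5) are empty when $j=1$. After work of Lovejoy \cite{Lovejoy-2004} on the case $i=k$, He, Ji, Wang and Zhao \cite{HJWZ} proved the following theorem for $j=1$. He, Wang and Zhao \cite{HWZ} then proved it for $j=0$.

\begin{thm}[He-Ji-Wang-Zhao, He-Wang-Zhao]\label{old}
Let $k+j>i\geq1$ and $n\geq0$. If $i<k$, the overpartitions of $n$ in $\mathbb{O}^j_{k,i}$ are equinumerous with the overpartitions of $n$ having no non-overlined part congruent to $0,\pm(2i-1)$ modulo $2M$. If $i=k$, they are equinumerous with the overpartitions of $n$ having no part divisible by $M$.
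\end{thm}

Much of the later work concerns Bressoud's conjecture \cite{Bressoud-1980}, which Kim \cite{Kim} proved in one of its two cases. He, Ji and Zhao \cite{HJZ-1,HJZ-2} proved the other case and gave overpartition analogues of both; see also \cite{CGHTW}. These analogues include the products of Theorem \ref{old}, with other difference conditions. They allow distinct parts in several residue classes modulo an integer $\eta$, but the triple product does not depend on the choice of these classes, and it is always a series in $q^{\eta/2}$. To our knowledge, no refinement of Theorem \ref{old} by a second statistic has been given.

We call a part of size $t$ {\it positive} if $V(t)$ is even and {\it negative} if $V(t)$ is odd. Let $\rho(\lambda)$ be the number of positive odd parts minus the number of negative odd parts, that is,
\begin{equation}\label{rho}
\rho(\lambda)=\sum_{t\ {\rm odd}}(-1)^{V(t)}(f_t+f_{\overline t}).
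\end{equation}
This statistic does not depend on $k$, $i$ or $j$. Our main result is the following theorem. We leave out $k=1$, where Theorem \ref{old} concerns only the empty overpartition.

\begin{thm}\label{main}
Let $j\in\{0,1\}$, $k\geq2$ and $k\geq i\geq1$. Let $O^j_{k,i}(r,n)$ be the number of overpartitions $\lambda$ of $n$ in $\mathbb{O}^j_{k,i}$ with $\rho(\lambda)=r$. Let $P^j_{k,i}(r,n)$ be the number of partitions of $n$, with each odd part colored red or blue, such that
\begin{itemize}
\item[{\rm(1)}] no even part is congruent to $0$, no blue part to $2i-1$, and no red part to $-(2i-1)$ modulo $2M${\rm;}
\item[{\rm(2)}] the number of red parts minus the number of blue parts is $r$.
\end{itemize}
Then, for every integer $r$ and every $n\geq0$,
\[O^j_{k,i}(r,n)=P^j_{k,i}(r,n).\]
Equivalently,
\begin{equation}\label{main-eq}
\sum_{\lambda\in\mathbb{O}^j_{k,i}}z^{\rho(\lambda)}q^{|\lambda|}
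=\frac{(z^{-1}q^{2i-1},\,zq^{2M-2i+1},\,q^{2M};q^{2M})_\infty}{(z^{-1}q,\,zq,\,q^2;q^2)_\infty}.
\end{equation}
\end{thm}

For example, take $j=1$, $k=2$, $i=1$ and $n=5$. With blue parts marked by a prime, the two sides are as follows.
\[
\begin{array}{r|l|l}
r&O^1_{2,1}(r,5)&P^1_{2,1}(r,5)\\[2pt] \hline
5&(1,1,1,1,1)&(1,1,1,1,1)\\
3&(1,1,1,\overline2),\ (1,1,3)&(1,1,1,2),\ (1,1,3)\\
1&(1,1,\overline3),\ (1,4),\ (1,\overline4),\ (5)&(1,2,2),\ (1,1,3'),\ (1,4),\ (2,3)\\
-1&(\overline2,3),\ (\overline5)&(2,3'),\ (5')
\end{array}
\]

Since $1/(q,q,q^2;q^2)_\infty=(-q;q)_\infty/(q;q)_\infty$, the case $z=1$ of \eqref{main-eq} gives Theorem \ref{old}. For $i<k$, the congruence sides of the two theorems are identified by Glaisher's map. Color the non-overlined odd parts red, and split each overlined part $2^at$, with $t$ odd, into $2^a$ copies of $t$. These copies are red if $t\equiv2i-1\pmod{2M}$ and blue otherwise. For $i=k$ and $j=1$, the same statistic serves on both sides.

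\begin{cor}\label{cor1}
For $k\geq2$ and $n\geq0$, the statistic $\rho$ has the same distribution on the overpartitions of $n$ in $\mathbb{O}^1_{k,k}$ as on the overpartitions of $n$ with no part divisible by $2k-1$.
\end{cor}

Because $z$ occurs in the numerator of \eqref{main-eq}, it can be used to move the excluded residue classes.

\begin{cor}\label{cor2}
Let $j,k,i$ be as in Theorem \ref{main}. Let $0<a<d$ be integers with $2a\neq d$, and put $R=d(i-1)+a$. The number of $\lambda\in\mathbb{O}^j_{k,i}$ with
\[d|\lambda|+(d-2a)\rho(\lambda)=2n\]
equals the number of partitions of $n$ into parts $\equiv0,\pm R\pmod d$ and $\not\equiv0,\pm R\pmod{dM}$.
\end{cor}

Every $M\geq2$ occurs here, and so does, up to sign, every residue $R$ modulo $dM$ with $d\nmid 2R$. In particular, $d=4$ gives all the nontrivial products of Theorem \ref{AGG}, and $d=3$ gives the products of Theorem \ref{AB} with modulus $3M$ and residue prime to $3$.

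We next state the analytic form of Theorem \ref{main}. Put
\[u=zq,\qquad v=z^{-1}q,\qquad Q=uv=q^2.\]
The Rogers-Szeg\H{o} polynomials in base $Q$ are
\[H_n(u)=\sum_{l=0}^n\qb{n}{l}u^l,\qquad\text{where}\quad\qb{n}{l}=\frac{(Q;Q)_n}{(Q;Q)_l(Q;Q)_{n-l}}.\]
Let $A_N=v^NH_{2N-1}(u)$ and $B_N=u^NH_{2N-1}(v)$ for $N\geq1$, and let $A_0=B_0=1/2$. Write $L_i=N_i+\cdots+N_{k-1}$ for $1\leq i\leq k$, so that $L_k=0$, and put $L_{k+1}=(1-j)N_{k-1}$. For $1\leq i\leq k$, define
\begin{equation}\label{defS}
S_i(x)=\sum_{N_1\geq\cdots\geq N_{k-1}\geq0}
\frac{(Q^{L_i}A_{N_1}+Q^{L_{i+1}}B_{N_1})\,Q^{N_2^2+\cdots+N_{k-1}^2}\,x^{N_1+\cdots+N_{k-1}}}
{(Q;Q)_{N_1-N_2}\cdots(Q;Q)_{N_{k-2}-N_{k-1}}(Q^{2-j};Q^{2-j})_{N_{k-1}}}.
\end{equation}

\begin{thm}\label{analytic}
For $j\in\{0,1\}$, $k\geq2$ and $k\geq i\geq1$,
\[S_i(1)=\frac{(vQ^{i-1},uQ^{M-i},Q^M;Q^M)_\infty}{(u,v,Q;Q)_\infty}.\]
\end{thm}

\begin{thm}\label{gf}
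For $j\in\{0,1\}$, $k\geq2$ and $k\geq i\geq1$,
\[\sum_{\lambda\in\mathbb{O}^j_{k,i}}x^{\ell(\lambda)}z^{\rho(\lambda)}q^{|\lambda|}=S_i(x).\]
\end{thm}

Theorem \ref{main} follows by putting $x=1$ in Theorem \ref{gf} and applying Theorem \ref{analytic}. When $z=1$, we have $A_N=B_N=q^N(-q;q)_{2N-1}$, see \cite[Chapter 3, Examples]{Andrews-1976}. Theorems \ref{analytic} and \ref{gf} then reduce to the multisum formulas for $\mathbb{O}^j_{k,i}$ in \cite{HJWZ,HWZ}. Our proofs do not use the results of those two papers.

Some of these series are known in other settings. For odd $M$, the product in Theorem \ref{analytic} is, up to normalization, the character of an admissible $\widehat{\mathfrak{sl}}_2$-module of level $-2+2/M$; see Kac and Wakimoto \cite{KW}. For $i=j=1$, the series \eqref{defS} is the formula for the Macdonald index of type $(A_1,D_{2k-1})$ proposed by Andrews, Banerjee, Bhargava, Singh and Tao \cite{ABBST} and established by Chern, Tran and Wakhare \cite{CTW}. We claim no novelty for that case of Theorem \ref{analytic}. The parity of $V(t)$ was used in difference conditions by Corteel, Lovejoy and Mallet \cite{CLM}, following Bressoud \cite{Bressoud-1980}. The bracketing rule in Section 5 is the classical one of Greene and Kleitman \cite{GK} and of Lascoux and Sch\"utzenberger \cite{LS}.

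Section 2 contains the proof of Theorem \ref{analytic}, which rests on a system of five functional relations satisfied by the $S_i(x)$. In Section 3, we introduce the signed frequencies of an overpartition and state the two lemmas needed for Theorem \ref{gf}. They are proved in Sections 4 and 5, and they show that the generating functions of the sets $\mathbb{O}^j_{k,i}$ satisfy the same system. In Section 6, we show that the system has only one solution, and we derive the corollaries.

\section{Proof of Theorem \ref{analytic}}

From now on $j$ and $k\geq2$ are fixed. We treat $u$ and $Q$ as independent variables, with $v=Q/u$. Let $\mathcal K=\mathbb Q((Q))[u,u^{-1}]$. The ring $\mathcal K[[x]]$ has two involutions that fix $x$ and $Q$, namely
\[F^\circ=F|_{u\to1/u},\qquad F^*=F|_{u\to Q/u}.\]
The second one exchanges $u$ and $v$. We call $F$ {\it symmetric} if $F^\circ=F$.

\begin{defi}\label{system}
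Let $F_1,\ldots,F_k\in\mathcal K[[x]]$ with $F_i(0)=1$. We call $(F_1,\ldots,F_k)$ a reflection system if
\begin{itemize}
\item[{\rm(R1)}] $F_1^*$ is symmetric{\rm;}
\item[{\rm(R2)}] $F_{i+1}^*-xuF_i$ is symmetric for $1\leq i<k${\rm;}
\item[{\rm(R3)}] $(F_{i+1}^*-F_i)^\circ=u(F_{i+1}^*-F_i)$ for $1\leq i<k${\rm;}
\item[{\rm(R4)}] $F_k^*=F_{k-1+j}${\rm;}
\item[{\rm(R5)}] $(1-xv)F_1^*(x)=F_k^*(xQ)+xQF_{k-1}(xQ)$.
\end{itemize}
\end{defi}

We first show that $(S_1,\ldots,S_k)$ is such a system. For $\mathbf N=(N_1,\ldots,N_{k-1})$ with $N_1\geq\cdots\geq N_{k-1}\geq0$, put
\[w(\mathbf N)=\frac{Q^{N_2^2+\cdots+N_{k-1}^2}\,x^{N_1+\cdots+N_{k-1}}}
{(Q;Q)_{N_1-N_2}\cdots(Q;Q)_{N_{k-2}-N_{k-1}}(Q^{2-j};Q^{2-j})_{N_{k-1}}}.\]
For $1\leq i\leq k+1$ and $N\geq0$, let
\[b_N^{(i)}=\sum_{\mathbf N:\,N_1=N}w(\mathbf N)Q^{L_i}.\]
This is a polynomial in $x$ that does not involve $u$.

\begin{lem}\label{rec}
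For $1\leq i<k$ and $N\geq1$,
\[b_N^{(i+1)}-Q^Nb_N^{(i+2)}-xQ^N\bigl(b_N^{(i)}-Q^Nb_N^{(i+1)}\bigr)=xb_{N-1}^{(i+1)}.\]
\end{lem}

\pf Put $N_k=(j-1)N_{k-1}$, so that $L_r-L_{r+1}=N_r$ for $1\leq r\leq k$. Let $1\leq r\leq i$. The factor $1-Q^{N_r-N_{r+1}}$ vanishes unless $\mathbf N$ arises by adding $1$ to the first $r$ entries of a vector $\mathbf n$ with $n_1\geq\cdots\geq n_{k-1}\geq0$. In that case $\mathbf N$ and $\mathbf n$ have the same $L_{i+1}$, and
\[(1-Q^{N_r-N_{r+1}})w(\mathbf N)=x^rQ^{e_r}w(\mathbf n),\qquad e_r=\sum_{s=2}^r(2n_s+1).\]
We apply this to each term of the telescoping sums
\[1-Q^{N_1-N_{i+1}}=\sum_{r=1}^iQ^{N_1-N_r}(1-Q^{N_r-N_{r+1}}),\qquad
Q^{N_i}-Q^{N_1}=\sum_{r=1}^{i-1}Q^{N_{r+1}}(1-Q^{N_r-N_{r+1}}).\]
The results are
\begin{align*}
b_N^{(i+1)}-Q^Nb_N^{(i+2)}&=\sum_{\mathbf n:\,n_1=N-1}w(\mathbf n)Q^{L_{i+1}}\sum_{r=1}^ix^rQ^{e_r+n_1-n_r},\\
xQ^N\bigl(b_N^{(i)}-Q^Nb_N^{(i+1)}\bigr)&=\sum_{\mathbf n:\,n_1=N-1}w(\mathbf n)Q^{L_{i+1}}\sum_{r=1}^{i-1}x^{r+1}Q^{e_r+n_1+n_{r+1}+1}.
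\end{align*}
Since $e_{r+1}-n_{r+1}=e_r+n_{r+1}+1$, term $r+1$ of the first inner sum equals term $r$ of the second. The difference of the inner sums is therefore $x$. \qed

\begin{pro}\label{S-system}
The tuple $(S_1,\ldots,S_k)$ is a reflection system.
\end{pro}

\pf Put $h_N=u^{-N}H_{2N}(u)$ and $a_N=u^{-N}H_{2N-1}(u)$, with $a_0=0$. The symmetry of the Gaussian coefficients gives $h_N^\circ=h_N$ and $a_N^\circ=ua_N$. The recurrence
\[H_{n+1}(u)=(1+u)H_n(u)-(1-Q^n)uH_{n-1}(u),\]
see \cite[Chapter 3, Examples]{Andrews-1976}, gives
\begin{equation}\label{three}
(1+u^{-1})h_N=a_{N+1}+(1-Q^{2N})a_N\qquad(N\geq0).
\end{equation}
For $N\geq1$ we have $A_N=Q^Na_N$, and the rule $\qb{2N}{l}=Q^l\qb{2N-1}{l}+\qb{2N-1}{l-1}$ shows that $B_N=h_N-a_N$. Since $A_N^*=B_N$ and $b_0^{(i)}=1$, we obtain
\begin{align}
S_i&=\sum_{N\geq0}\bigl(Q^Na_Nb_N^{(i)}+(h_N-a_N)b_N^{(i+1)}\bigr),\label{S}\\
S_i^*&=\sum_{N\geq0}\bigl((h_N-a_N)b_N^{(i)}+Q^Na_Nb_N^{(i+1)}\bigr).\label{Sstar}
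\end{align}

The series $G_i=\sum_{N\geq0}h_Nb_N^{(i)}$ is symmetric. From $b_N^{(1)}=Q^Nb_N^{(2)}$ we get $S_1^*=G_1$, which proves (R1). For $1\leq i<k$,
\[S_{i+1}^*-S_i=\sum_{N\geq0}Q^Na_N\bigl(b_N^{(i+2)}-b_N^{(i)}\bigr),\]
which proves (R3). Relation (R4) follows from \eqref{S}, \eqref{Sstar} and $b_N^{(k+1)}=b_N^{(k-1+j)}$.

Next, let $1\leq i<k$. By \eqref{S}, \eqref{Sstar}, Lemma \ref{rec} and \eqref{three},
\begin{align*}
S_{i+1}^*+xS_i-(1+x)G_{i+1}
&=\sum_{N\geq1}a_N\bigl(Q^Nb_N^{(i+2)}+xQ^Nb_N^{(i)}-(1+x)b_N^{(i+1)}\bigr)\\
&=-x\sum_{N\geq1}a_N\bigl(b_{N-1}^{(i+1)}+(1-Q^{2N})b_N^{(i+1)}\bigr)\\
&=-x(1+u^{-1})G_{i+1}.
\end{align*}
Hence
\begin{equation}\label{key}
S_{i+1}^*+xS_i=(1-x/u)G_{i+1}.
\end{equation}
Take $i=k-1$ and replace $x$ by $xQ$. As $G_k(xQ)=G_1(x)=S_1^*(x)$, this gives (R5). Finally, \eqref{key} implies that
\[(1+x)(S_{i+1}^*-xuS_i)=(1-xu)(1-x/u)G_{i+1}+x(1+u)(S_{i+1}^*-S_i).\]
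Both terms on the right are symmetric, the second by (R3). This proves (R2). \qed

\noindent{\bf Proof of Theorem \ref{analytic}.} Every monomial of $A_N$ and $B_N$ has total degree at least $N$ in $u$ and $v$. So each monomial $u^mQ^n$ occurs in $S_i(x)$ and $S_i^*(x)$ with only finitely many powers of $x$. We may therefore put $x=1$ in (R1)--(R4), read coefficient by coefficient. In the rest of the proof $x=1$. We work in the subrings $\mathbb Z[[u,v]]$ and $\mathcal L=\mathbb Z[u,u^{-1}][[Q]]$ of $\mathbb Z((u))[[Q]]$. The map $*$ is an automorphism of the first, and $\circ$ is an automorphism of the second.

As $N\to\infty$, the series $b_N^{(i+1)}$ has a limit $b_\infty^{(i+1)}$ in $\mathbb Z[[Q]]$. For $m\geq1$, the coefficient of $u^m$ in $S_i$ is
\[\sum_{l\geq0}\qb{2m+2l-1}{l}Q^l\,b_{m+l}^{(i+1)}+O(Q^m),\]
where the sum comes from the $B_N$ and the error term from the $A_N$. As $m\to\infty$, this tends to
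\[b_\infty^{(i+1)}\sum_{l\geq0}\frac{Q^l}{(Q;Q)_l}=\frac{b_\infty^{(i+1)}}{(Q;Q)_\infty}.\]
Thus $(1-u)S_i$ lies in $\mathcal L$, and its value at $u=1$ is this limit. It follows that
\[\Phi_i=(u,v,Q;Q)_\infty S_i=(uQ,Q/u,Q;Q)_\infty\,(1-u)S_i\]
lies in both subrings, and that
\begin{equation}\label{norm}
\Phi_1|_{u=1}=(Q;Q)_\infty^2\,b_\infty^{(2)}=(Q,Q^{M-1},Q^M;Q^M)_\infty.
\end{equation}
For $k\geq3$, the last equality is Theorem \ref{AB} with $(k,i,q)$ replaced by $(k-1,1,Q)$. For $k=2$, it holds because $b_\infty^{(2)}=1/(Q^{2-j};Q^{2-j})_\infty$.

Eliminating $(S_{i+1}^*)^\circ$ between (R2) and (R3), we find that $(1-u)S_{i+1}^*=((1-u)S_i)^\circ$. The product $(uQ,Q/u,Q;Q)_\infty$ is symmetric, and $(u,v,Q;Q)_\infty$ is fixed by $*$. Together with (R4) and (R1), this gives
\[\Phi_{i+1}^*=\Phi_i^\circ\quad(1\leq i<k),\qquad\Phi_k^*=\Phi_{k-1+j},\qquad(\Phi_1^*)^\circ=-u^{-1}\Phi_1^*.\]
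Write $\Phi_i^*=\sum_{m\in\mathbb Z}\psi_i(m)u^m$ with $\psi_i(m)\in\mathbb Z[[Q]]$, so that $\Phi_i=\sum_m\psi_i(m)Q^mu^{-m}$. The three relations yield, in turn,
\[\psi_i(m)=Q^{(i-1)m}\psi_1(m),\qquad\psi_1(-m)=Q^{Mm}\psi_1(m),\qquad\psi_1(-m)=-\psi_1(m+1).\]
Hence $\psi_1(m)=(-1)^mQ^{Mm(m-1)/2}\psi_1(0)$. By Jacobi's triple product identity,
\[\Phi_i=\psi_1(0)\sum_{m\in\mathbb Z}(-1)^mQ^{Mm(m-1)/2}(vQ^{i-1})^m=\psi_1(0)\,(vQ^{i-1},uQ^{M-i},Q^M;Q^M)_\infty.\]
Comparison with \eqref{norm} shows that $\psi_1(0)=1$, and the theorem follows. \qed

\section{The signed frequencies of an overpartition}

In this section we rewrite Definition \ref{defO} in two ways. The first is suited to the involution $*$, and the second to the involution $\circ$.

For an overpartition $\lambda$, put $\sigma_t=(-1)^{V(t)}$, so that $\sigma_0=1$. The {\it signed frequencies} of $\lambda$ are
\[g_t=\sigma_t(f_t+f_{\overline t})\qquad(t\geq1).\]
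Every integer sequence $g=(g_1,g_2,\ldots)$ with finitely many nonzero terms comes from exactly one overpartition. Indeed, $\overline t$ is a part precisely when $g_t$ is nonzero and its sign differs from that of the preceding nonzero term, or from $+$ if there is none. For example, $(1,1,\overline2,2,\overline3,\overline4,6,7)$ has $g=(2,-2,1,-1,0,-1,-1,0,\ldots)$ and $\rho=2$.

We identify $\lambda$ with $g$, and we call $x^{\ell(\lambda)}z^{\rho(\lambda)}q^{|\lambda|}$ its {\it weight}. A positive part $2t+1$ contributes the factor $xuQ^t$, a negative part $2t+1$ contributes $xvQ^t$, and a part $2t$ contributes $xQ^t$.

To treat both values of $j$ together, put
\[\kappa(e)=\begin{cases}k-1,&\text{if }e\equiv0\pmod{2-j},\\ k-2,&\text{otherwise.}\end{cases}\]
In an inequality $n\leq\kappa(e)$, the value of $e$ matters only when $n=k-1$, and then only modulo $2$.

\begin{defi}\label{defSS}
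Let $c$ and $\varepsilon$ be integers. Put $g_0=c$ and $T_t=t(k-1)+\varepsilon$. For $t\geq0$ and $s=\pm1$, let
\[X=\max(sg_{2t},\,1-sg_{2t}),\qquad Y=\max(sg_{2t+2},\,-1-sg_{2t+2}),\]
and let $W_t(s)$ be the inequality
\[X+Y\leq\kappa\bigl(T_t+Y+\tfrac{1-s}2\bigr).\]
We say that $W_t$ holds if $W_t(s)$ holds for some $s=\pm1$ with $sg_{2t+1}\geq0$. Let $\mathbb S(c,\varepsilon)$ be the set of overpartitions $(g_1,g_2,\ldots)$ for which $W_t$ holds for all $t\geq0$.
\end{defi}

The auxiliary term $g_0$ does not contribute to the weight, and $\varepsilon$ matters only modulo $2-j$.

\begin{pro}\label{signed}
For $1\leq i\leq k$, we have $\mathbb O^j_{k,i}=\mathbb S(k-i,i-1)$.
\end{pro}

\pf Take $g_0=k-i$ and $\varepsilon=i-1$. For $t\geq0$, write
\[\sigma=\sigma_{2t+1},\qquad p=|g_{2t}|+f_{\overline{2t+1}},\qquad r=f_{2t+2},\qquad e=T_t+r+\tfrac{1-\sigma}2,\]
and consider the condition
\[U_t:\qquad p+r\leq\kappa(e),\quad\text{and}\quad1+r\leq\kappa(e)\ \text{ if }f_{2t+1}\geq1.\]
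Its second half restates (3) and (5) of Definition \ref{defO}. For $t\geq1$, its first half restates (2) and (4). For $t=0$, the first half is (1), because $e$ is even when $f_{\overline1}+f_2=i-1$. Moreover, (2) and (4) for $t=0$ follow from (1). So $\lambda\in\mathbb O^j_{k,i}$ if and only if $U_t$ holds for all $t\geq0$.

For $s=\sigma$ we have $X=\max(p,1)$ and $Y=r$, as one sees by checking the two values of $f_{\overline{2t+1}}$ and of $f_{\overline{2t+2}}$. Hence $U_t$ is the same as $W_t(\sigma)$ unless $g_{2t}=g_{2t+1}=0$. There are three cases.

Case 1. $g_{2t+1}\neq0$. The only permitted sign is $\sigma$, so $W_t$ is equivalent to $U_t$.

Case 2. $g_{2t+1}=0$ and $g_{2t}\neq0$. Then $\sigma g_{2t}>0$. Changing $s$ from $\sigma$ to $-\sigma$ increases $X$ by $1$ and changes $Y$ by at most $1$. If $Y$ decreases, the two inequalities coincide. Otherwise $X+Y$ increases. In both events $W_t(-\sigma)$ implies $W_t(\sigma)$, so $W_t$ is again equivalent to $U_t$.

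Case 3. $g_{2t}=g_{2t+1}=0$. Here $X=1$ for both signs, and $U_t$ reads $r\leq\kappa(e)$. If $g_{2t+2}=0$, then $U_t$ holds, and so does $W_t(s)$ for the sign that makes the argument of $\kappa$ even. Suppose that $g_{2t+2}=\tau n$ with $\tau=\pm1$ and $n\geq1$. Then $W_t(-\tau)$ reads
\begin{equation}\label{case3}
n\leq\kappa\bigl(T_t+n+\tfrac{1-\tau}2\bigr),
\end{equation}
while $W_t(\tau)$ forces $n\leq k-2$. So $W_t$ is equivalent to \eqref{case3}.

The inequality \eqref{case3} implies $U_t$: the two agree if $\sigma=\tau$, and otherwise $r=n-1\leq k-2$. Conversely, $U_{t+1}$ implies \eqref{case3}. Indeed, it gives $n\leq k-1$. If $n=k-1$, it forces $f_{\overline{2t+3}}=f_{2t+4}=0$, so that $\sigma_{2t+3}=\tau$, and its first half is then \eqref{case3}.

Therefore all the $U_t$ hold if and only if all the $W_t$ hold. \qed

Let $F_i(x)$ be the sum of the weights over $\mathbb O^j_{k,i}$. It lies in $\mathcal K[[x]]$, since $|\rho(\lambda)|\leq\ell(\lambda)$. Changing the signs of $s$ and of all the $g_t$ preserves $X$ and $Y$, and it exchanges $u$ and $v$ in the weight. Thus $g\mapsto-g$ maps $\mathbb S(c,\varepsilon)$ onto $\mathbb S(-c,\varepsilon+1)$, and
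\begin{equation}\label{flip}
F_i\ \text{ enumerates }\ \mathbb S(k-i,i-1),\qquad F_i^*\ \text{ enumerates }\ \mathbb S(i-k,i).
\end{equation}

For the second description, we collect the negative parts $2t-1$, the parts $2t$ and the positive parts $2t+1$. They contribute the factors $xQ^t/u$, $xQ^t$ and $xuQ^t$. Let $\chi_t=1$ if $g_{2t}>0$, and $\chi_t=0$ otherwise. Put $\alpha_0=0$, and define
\begin{align*}
\alpha_t&=2\max(-g_{2t-1},0)+\chi_t\quad(t\geq1),&\beta_t&=2\max(g_{2t+1},0)+\chi_t\quad(t\geq0),\\
\gamma_t&=|g_{2t}|-\chi_t\quad(t\geq0),&\mu_t&=\min(\beta_t,\alpha_{t+1})\quad(t\geq0).
\end{align*}
These numbers are nonnegative, and
\begin{equation}\label{range}
\alpha_t\equiv\beta_t\pmod2\quad(t\geq1),\qquad\mu_t\leq1\quad(t\geq0).
\end{equation}

Fix $g_0$ and put $b=\max(g_1,0)$, so that $\beta_0=2b+\chi_0$. Every choice of $b\geq0$ and of nonnegative triples $(\alpha_t,\beta_t,\gamma_t)_{t\geq1}$, almost all zero and subject to \eqref{range}, comes from exactly one overpartition. Indeed, $\gamma_t$ and the parity of $\alpha_t$ determine $g_{2t}$. The condition $\mu_t\leq1$ says that $\lfloor\beta_t/2\rfloor$ and $\lfloor\alpha_{t+1}/2\rfloor$ are not both positive, and their difference is $g_{2t+1}$. In these terms the weight is
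\begin{equation}\label{weight}
(xu)^b\prod_{t\geq1}(xQ^t)^{\gamma_t+(\alpha_t+\beta_t)/2}\,u^{(\beta_t-\alpha_t)/2}.
\end{equation}

The first of our two lemmas says that the conditions $W_t$ involve $\alpha_t$ and $\beta_t$ only through $\alpha_t+\beta_t$ and $\mu_t$.

\begin{lem}\label{levels}
An overpartition belongs to $\mathbb S(c,\varepsilon)$ if and only if, with $g_0=c$, the following hold for all $t\geq0${\rm:}
\begin{align}
&\gamma_t+\gamma_{t+1}+2\mu_t\leq\kappa(T_t+\gamma_{t+1}+1),\label{CA}\\
&\gamma_t+1\leq\kappa(T_t)\quad\text{if }\alpha_t+\beta_t>0.\label{CB}
\end{align}
\end{lem}

A bracketing rule changes the exponent of $u$ while keeping these quantities fixed for $t\geq1$. This leads to the second lemma.

\begin{lem}\label{F-system}
The tuple $(F_1,\ldots,F_k)$ is a reflection system.
\end{lem}

In view of Proposition \ref{S-system}, Theorem \ref{gf} will follow once we know that there is only one reflection system.

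\section{Proof of Lemma \ref{levels}}

Fix $t\geq0$, and write $T,\beta,\gamma,\alpha',\gamma'$ for $T_t,\beta_t,\gamma_t,\alpha_{t+1},\gamma_{t+1}$. We name four inequalities:
\begin{align*}
I_0&:\ \gamma+\gamma'\leq\kappa(T+\gamma'+1),&J&:\ \gamma+1\leq\kappa(T),\\
I_1&:\ \gamma+\gamma'+2\leq\kappa(T+\gamma'+1),&J'&:\ \gamma'+1\leq\kappa(T+k-1).
\end{align*}
It suffices to show that $W_t$ is equivalent to the following statement:
\begin{equation}\label{local}
I_{\mu_t}\text{ holds},\qquad J\text{ holds if }\beta>0,\qquad J'\text{ holds if }\alpha'>0.
\end{equation}
Indeed, \eqref{local} for all $t\geq0$ is the same as \eqref{CA} and \eqref{CB} for all $t\geq0$.

We first record some implications. The inequality $I_1$ implies the other three. If $\gamma'>0$, then $I_0$ implies $J$; the two agree when $\gamma'=1$. If $\gamma'=0$, then $J$ implies $I_0$. Likewise, $I_0$ implies $J'$ if $\gamma>0$, and $J'$ implies $I_0$ if $\gamma=0$. Here we use that $J'$ can also be written as $\gamma'+1\leq\kappa(T+\gamma'+1)$.

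The sign $s=1$ is permitted in $W_t$ exactly when $\alpha'\leq1$, and then $\alpha'=\chi_{t+1}$. The sign $s=-1$ is permitted exactly when $\beta\leq1$, and then $\beta=\chi_t$. Substituting into Definition \ref{defSS}, we get the following table.
\[
\begin{array}{l|c|c|l}
&X&Y&W_t(s)\\ \hline
s=1,\ \alpha'=1&\gamma+1&\gamma'+1&I_1\\
s=1,\ \alpha'=0&\gamma+1&\max(\gamma'-1,0)&I_0\text{ if }\gamma'>0;\ \ J\text{ if }\gamma'=0\\
s=-1,\ \beta=1&\gamma+2&\gamma'&I_1\\
s=-1,\ \beta=0&\max(\gamma,1)&\gamma'&I_0\text{ if }\gamma>0;\ \ J'\text{ if }\gamma=0
\end{array}
\]
By the implications above, the second row is equivalent to ``$I_0$ and $J$'', and the fourth row to ``$I_0$ and $J'$''. There are four cases.

Case 1. $\beta>0$ and $\alpha'>0$. Then $\mu_t=1$, and every permitted sign gives $I_1$. As $I_1$ implies $J$ and $J'$, the condition $W_t$ is equivalent to \eqref{local}.

Case 2. $\beta>0$ and $\alpha'=0$. The sign $1$ gives ``$I_0$ and $J$''. The sign $-1$, if permitted, gives the stronger condition $I_1$. So $W_t$ is equivalent to \eqref{local}.

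Case 3. $\beta=0$ and $\alpha'>0$. The sign $-1$ gives ``$I_0$ and $J'$''. The sign $1$, if permitted, gives $I_1$. Again $W_t$ is equivalent to \eqref{local}.

Case 4. $\beta=\alpha'=0$. Now $W_t$ says that $I_0$ and at least one of $J$ and $J'$ hold, while \eqref{local} is $I_0$ alone. If $\gamma+\gamma'>0$, then $I_0$ implies $J$ or $J'$. If $\gamma=\gamma'=0$, then $J$ holds when $k\geq3$. When $k=2$, one of $J$ and $J'$ holds, because one of $T$ and $T+1$ is even. So $W_t$ is equivalent to $I_0$, and the lemma is proved. \qed

\section{Proof of Lemma \ref{F-system}}

Fix $\varepsilon$. A {\it tail} is a sequence of nonnegative triples $(\alpha_t,\beta_t,\gamma_t)_{t\geq1}$, almost all zero, that satisfies \eqref{range}, \eqref{CA} and \eqref{CB} for $t\geq1$. Its weight is the product over $t\geq1$ in \eqref{weight}. By Lemma \ref{levels}, an element of $\mathbb S(c,\varepsilon)$ is a tail together with an integer $b\geq0$ such that $\mu_0\leq1$, and such that \eqref{CA} and \eqref{CB} hold for $t=0$.

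To a tail we attach the following word in the letters $-$ and $+$, divided into blocks:
\[(-)^{\alpha_1}(+)^{\beta_1}\ \big|\ (-)^{\alpha_2}(+)^{\beta_2}\ \big|\ \cdots.\]
Regard $+$ as an opening bracket and $-$ as a closing bracket, and pair the letters in the usual way. The word has even length, so the unpaired letters read $(-)^a(+)^{2p-a}$ for some $p\geq0$ and $0\leq a\leq2p$. Keep the paired letters, the division into blocks and the $\gamma_t$, and let $a$ run through $0,1,\ldots,2p$. We call the resulting family a {\it string}.

\begin{lem}\label{strings}
Every member of a string is a tail, and the strings partition the set of tails. Along a string, the weight is $Cu^{p-a}$ and $\alpha_1=\min(a,d)$, where $C$ is a fixed monomial in $x$ and $Q$, and $d\leq 2p$ is the number of unpaired letters in the first block.
\end{lem}

\pf The unpaired letters cut the word into factors, each of which is completely paired within itself. A word $(-)^a(+)^{2p-a}$ contains no pair. Hence all members of a string have the same pairs, and each member generates the same string.

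A block has the form $(-)^\alpha(+)^\beta$ if and only if no pair lies inside it. So all blocks keep this form along the string, and their lengths $\alpha_t+\beta_t$ do not change. For $t\geq1$, the number $\mu_t$ counts the pairs that join block $t$ to block $t+1$, so it does not change either. Therefore \eqref{range}, \eqref{CA} and \eqref{CB} are preserved for $t\geq1$.

The formula for the weight follows from \eqref{weight}. Finally, every letter $-$ of the first block is unpaired, and that block contains the first $d$ unpaired letters. Thus $\alpha_1=\min(a,d)$. \qed

For example, let $k=3$ and $j=1$, and let all $\gamma_t$ be zero. The following string has $p=2$, $d=1$ and $C=x^3Q^5$. The last column shows the overpartition with $b=0$.
\[
\begin{array}{c|c|l}
a&\text{word}&\\ \hline
4&{-}{+}\mid{-}{-}{-}{-}&(2,\overline3,3)\\
3&{-}{+}\mid{-}{-}{-}{+}&(2,\overline3,\overline4)\\
2&{-}{+}\mid{-}{-}{+}{+}&(2,\overline3,\overline5)\\
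1&{-}{+}\mid{-}{+}{+}{+}&(2,4,5)\\
0&{+}{+}\mid{-}{+}{+}{+}&(3,4,5)
\end{array}
\]

The total weight of a string is $CE_p$, where $E_p=u^p+u^{p-1}+\cdots+u^{-p}$ is symmetric.

\vskip 0.2cm
\noindent{\bf Proof of Lemma \ref{F-system}.} The empty overpartition lies in $\mathbb O^j_{k,i}$, so $F_i(0)=1$.

We begin with (R2) and (R3). Let $1\leq i<k$ and $\varepsilon=i-1$. By \eqref{flip}, the series $F_i$ and $F_{i+1}^*$ enumerate $\mathbb S(k-i,\varepsilon)$ and $\mathbb S(i+1-k,\varepsilon)$. In both sets $\gamma_0=k-i-1$. We have $\beta_0=2b+1$ in the first set and $\beta_0=2b$ in the second.

For $t=0$, condition \eqref{CB} always holds, since $k-i\leq\kappa(i-1)$. Condition \eqref{CA} becomes $\gamma_1+2\mu_0\leq i$, because the argument $i+\gamma_1$ of $\kappa$ is even in the case of equality. Fix a string, and put
\[\nu=\min\bigl(1,\lfloor(i-\gamma_1)/2\rfloor\bigr).\]
By Lemma \ref{strings}, the only restriction on $0\leq a\leq2p$ and $b\geq0$ is
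\[\min(\beta_0,a,d)\leq\nu.\]
Let $C\varphi$ and $C\theta$ be the contributions of the string to $F_i$ and to $F_{i+1}^*$. Thus $\varphi$ and $\theta$ are the sums of $(xu)^bu^{p-a}$ over the permitted pairs $(a,b)$. If $\nu<0$, both are zero. Otherwise there are three cases.

Case 1. $d\leq\nu$. All pairs are permitted. Hence
\[\varphi=\theta=\frac{E_p}{1-xu},\qquad\theta-xu\varphi=E_p.\]

Case 2. $\nu=0<d$. For $\varphi$ we need $a=0$, and for $\theta$ we need $a=0$ or $b=0$. Hence
\[\varphi=\frac{u^p}{1-xu},\qquad\theta=E_p+\frac{xu^{p+1}}{1-xu}.\]
It follows that $\theta-xu\varphi=E_p$ and $\theta-\varphi=u^{p-1}+u^{p-2}+\cdots+u^{-p}$.

Case 3. $\nu=1<d$. Here $p\geq1$, and in both sets we need $a\leq1$ or $b=0$. Hence
\[\varphi=\theta=E_p+\frac{xu(u^p+u^{p-1})}{1-xu},\qquad\theta-xu\varphi=E_p-xE_{p-1}.\]

In every case $\theta-xu\varphi$ is symmetric and $(\theta-\varphi)^\circ=u(\theta-\varphi)$. Summing over all strings, we obtain (R2) and (R3).

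We turn to (R4). If $j=1$, then $\mathbb S(0,k)=\mathbb S(0,k-1)$, and so $F_k^*=F_k$. If $j=0$, take $i=k-1$ above. When $d>0$, the first block is not empty, and \eqref{CB} for $t=1$ gives $\gamma_1+1\leq\kappa(2k-3)=k-2$. Then $\nu=1$. So Case 2 does not occur, $\varphi=\theta$ for every string, and $F_k^*=F_{k-1}$.

It remains to consider $F_1^*$, which enumerates $\mathbb S(1-k,1)$. Here $\gamma_0=k-1$. For $t=0$, conditions \eqref{CB} and \eqref{CA} say exactly that $b=0$ and $\gamma_1=0$. So $F_1^*$ is a sum of terms $CE_p$, and (R1) holds.

For (R5) we return to Definition \ref{defSS}, with $g_0=1-k$ and $\varepsilon=1$. The inequality $W_0(1)$ fails because $X=k$, and $W_0(-1)$ holds if and only if $Y=0$. Thus $W_0$ says that $g_1\leq0$ and $g_2\in\{0,1\}$. The conditions $W_t$ for $t\geq1$ say that $(g_3,g_4,\ldots)$ belongs to $\mathbb S(g_2,k)$. By \eqref{flip}, the sets $\mathbb S(0,k)$ and $\mathbb S(1,k)$ are enumerated by $F_k^*$ and $F_{k-1}$. Adding $2$ to every part replaces $x$ by $xQ$. Therefore
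\[F_1^*(x)=\frac{F_k^*(xQ)+xQF_{k-1}(xQ)}{1-xv},\]
which is (R5). \qed

\section{Proof of Theorem \ref{gf}}

\begin{lem}\label{unique}
There is at most one reflection system.
\end{lem}

\pf Suppose that two reflection systems differ. Let $x^n$ be the lowest power of $x$ at which some of their components differ, so that $n\geq1$. Let $\Delta_i\in\mathcal K$ be the coefficient of $x^n$ in the difference of the $i$-th components. By (R1) and (R2), $\Delta_i^*$ is symmetric for $1\leq i\leq k$. The other relations give
\begin{equation}\label{delta}
(\Delta_{i+1}^*-\Delta_i)^\circ=u(\Delta_{i+1}^*-\Delta_i)\quad(1\leq i<k),\qquad\Delta_k^*=\Delta_{k-1+j},\qquad\Delta_1^*=Q^n\Delta_k^*.
\end{equation}

Put $\delta=\Delta_k^*=\sum_mc_mu^m$. Both $\delta$ and $\delta^*=\Delta_{k-1+j}^*$ are symmetric. Hence $c_{-m}=c_m$ and $c_{-m}=Q^{2m}c_m$. It follows that $\delta$ does not involve $u$, and that $\Delta_k=\delta$.

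Assume that $\Delta_{i+1}=\delta$, and let $Z$ be the finite set of exponents of $u$ that occur in $\delta-\Delta_i$. Since $(\delta-\Delta_i)^*$ is symmetric, $Z$ is invariant under $m\mapsto-m$. By the first relation in \eqref{delta}, it is also invariant under $m\mapsto-1-m$. So $Z$ is invariant under translation by $1$, and it must be empty. By downward induction, $\Delta_i=\delta$ for all $i$.

The last relation in \eqref{delta} now reads $\delta=Q^n\delta$. Thus all the $\Delta_i$ vanish, contrary to the choice of $n$. \qed

\noindent{\bf Proof of Theorem \ref{gf}.} By Proposition \ref{S-system} and Lemma \ref{F-system}, both $(S_1,\ldots,S_k)$ and $(F_1,\ldots,F_k)$ are reflection systems. Lemma \ref{unique} gives $F_i=S_i$ for $1\leq i\leq k$. \qed

Together with Theorem \ref{analytic}, this proves Theorem \ref{main}. We finish with the two corollaries.

\vskip 0.2cm
\noindent{\bf Proof of Corollary \ref{cor1}.} Let $M=2k-1$. In an overpartition with no part divisible by $M$, the signed frequencies $g_t$ with $M\nmid t$ are arbitrary. So the sum of $z^{\rho(\lambda)}q^{|\lambda|}$ over these overpartitions is
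\[\prod_{\substack{t\ {\rm odd}\\ M\nmid t}}\frac{1-q^{2t}}{(1-zq^t)(1-z^{-1}q^t)}\prod_{\substack{t\ {\rm even}\\ M\nmid t}}\frac{1-q^{2t}}{(1-q^t)^2}.\]
As $M$ is odd, the numerators cancel exactly one factor $1-q^t$ for each even $t$ not divisible by $M$. What remains is the right-hand side of \eqref{main-eq} with $j=1$ and $i=k$. \qed

\noindent{\bf Proof of Corollary \ref{cor2}.} Both sides of \eqref{main-eq} are power series in $u$ and $v$. Substitute $u=y^{d-a}$ and $v=y^a$. The term of $\lambda$ becomes $y^n$ with $2n=d|\lambda|+(d-2a)\rho(\lambda)$, and the product becomes
\[\frac{(y^R,y^{dM-R},y^{dM};y^{dM})_\infty}{(y^a,y^{d-a},y^d;y^d)_\infty}.\]
Since $R\equiv a\pmod d$ and $2a\neq d$, this is the generating function of the stated partitions. \qed

Our proof of Theorem \ref{main} is not bijective. We have not found a direct bijection between its two sides, and we leave this as an open problem.

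\end{document}
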